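\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,booktabs}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\IZ}{\mathbb Z}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\IR}{\mathbb R}
\newcommand{\IF}{\mathbb F}
\newcommand{\bL}{\mathbf L}
\newcommand{\bI}{\mathbf I}
\newcommand{\bU}{\mathbf U}
\newcommand{\bA}{\mathbf A}
\newcommand{\bD}{\mathbf D}
\newcommand{\bE}{\mathbf E}
\newcommand{\bS}{\mathbf S}
\newcommand{\cW}{\mathcal W^{\mathrm{pex}}}
\newcommand{\OG}{\mathrm{OG6}}
\newcommand{\HH}{\mathrm H}
\newcommand{\OO}{\mathrm O}
\newcommand{\eps}{\varepsilon}
\newcommand{\gram}[3]{\left(\begin{smallmatrix}#1&#2\\#2&#3\end{smallmatrix}\right)}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\NS}{NS}
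\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\rank}{rank}

\title[Finite symplectic groups on O'Grady's sixfolds]{Finite groups of symplectic birational transformations on O'Grady's sixfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a finite group acts faithfully by symplectic birational transformations on a manifold of type $\OG$ if and only if it embeds in one of five explicit groups $(\IZ/2\IZ)^8\rtimes W$, where $W$ is a Weyl group of rank $5$ acting through a spin representation. We also determine the actions on the Beauville--Bogomolov--Fujiki lattice and the orders of the transformations. The largest finite group of birational transformations, symplectic or not, has order $1\,966\,080$.
\end{abstract}

\maketitle

\section{Introduction}

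Let $X$ be an irreducible holomorphic symplectic manifold of type $\OG$, that is, a deformation of O'Grady's sixfold \cite{OG}. We do not assume $X$ projective, and birational means bimeromorphic. By Rapagnetta \cite{Ra}, there is a marking
\[
\eta\colon \HH^2(X,\IZ)\xrightarrow{\ \sim\ }\bL:=3\bU\oplus2[-2].
\]
It gives a representation $\eta_*\colon\Bir(X)\to\OO(\bL)$, whose kernel $K_X$ is isomorphic to $(\IZ/2\IZ)^8$ by Mongardi and Wandel \cite{MW}. We write $\Bir_s(X)$ for the subgroup of symplectic transformations.

Grossi, Onorati and Veniani \cite[Theorem~1.3]{GOV} gave a list of the orders and of the invariant and coinvariant sublattices $\bL^g$, $\bL_g$ of the isometries $g=\eta_*(f)$, where $f\in\Bir_s(X)$ has finite order. In this paper we classify all finite subgroups of $\Bir_s(X)$. We determine first their images in $\OO(\bL)$ and then the groups themselves.

Call a sublattice $N\subset\bL$ \emph{admissible} if it is a negative definite root lattice, possibly zero, and the natural map $\bL\to N^\vee$ is surjective. Its Weyl group $W(N)$ is a subgroup of $\OO(\bL)$.

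\begin{theorem}[\S\ref{proof:lattice}]\label{thm:lattice}
A finite subgroup $G\subset\OO(\bL)$ is induced by symplectic birational transformations of a manifold of type $\OG$ if and only if $\bL_G$ is admissible and $G\subset W(\bL_G)$.

Up to $\OO(\bL)$ there are exactly $17$ admissible sublattices, one for each root lattice in Table~\ref{tab}. The induced isometries of finite order form $21$ conjugacy classes, one for each row.
\end{theorem}

Already for cyclic groups this corrects the table in the arXiv version of \cite{GOV}. That table omits the class of order $6$ with $\bL_g\cong\bA_5$ and the class of order $12$ with $\bL_g\cong\bA_3\oplus\bA_2$, and it misprints the invariant lattice belonging to $2\bA_2\oplus\bA_1$. Our proof needs no computer.

The Torelli theorem does not describe the extension of $G$ by $K_X$, nor even the action of $G$ on $K_X$. Our second theorem finds this action, for transformations of any order. In \S\ref{sub:spin} we define a spin representation $\rho$ of $\OO(\bL)$ on the $8$-dimensional space $\bS=\bigwedge^\bullet\IF_2^3$.

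\begin{theorem}[\S\ref{proof:spin}]\label{thm:spin}
For every marked pair $(X,\eta)$ of type $\OG$ there is an isomorphism $K_X\cong\bS$ under which conjugation by any $f\in\Bir(X)$ becomes $\rho(\eta_*(f))$.
\end{theorem}

For admissible $N$ we put
\[
G_N:=\bS\rtimes_\rho W(N).
\]
By Theorem~\ref{thm:lattice}, this group depends only on the isometry class of $N$. Our main result is the analogue of Mukai's theorem on K3 surfaces \cite{Mu}.

\begin{theorem}[\S\ref{proof:main}]\label{thm:main}
A finite group acts faithfully by symplectic birational transformations on some manifold of type $\OG$ if and only if it is isomorphic to a subgroup of one of the following five groups $G_N$.
\[
\begin{array}{c|ccccc}
N&\bD_5&\bA_5&\bA_4\oplus\bA_1&\bA_3\oplus\bA_2&2\bA_2\oplus\bA_1\\ \hline
|G_N|&491\,520&184\,320&61\,440&36\,864&18\,432
\end{array}
\]
Each of them acts on a projective manifold. More precisely, for every $X$ of type $\OG$:
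\begin{enumerate}
\item a finite subgroup of $\Bir_s(X)$ with coinvariant lattice $N$ lies in a subgroup of $\Bir_s(X)$ isomorphic to $G_N$;
\item if $\NS(X)$ contains an admissible sublattice $N$, then $G_N$ embeds in $\Bir_s(X)$.
\end{enumerate}
\end{theorem}

The results of \cite{GOV} leave open whether a symplectic birational transformation can have order $16$, $20$ or $24$. We show that it cannot.

\begin{corollary}[\S\ref{proof:orders}]\label{cor:orders}
On manifolds of type $\OG$ the following hold.
\begin{enumerate}
\item The orders of the symplectic birational transformations $f$ inducing a given isometry $g$ of finite order are those in Table~\ref{tab}. Thus the finite orders which occur are exactly $1,2,3,4,5,6,8,10,12$.
\item A finite group of birational transformations, not necessarily symplectic, has order at most $1\,966\,080$. This bound is attained on a projective manifold.
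\end{enumerate}
\end{corollary}

By Theorem~\ref{thm:main}, the extension by $K_X$ splits over every finite subgroup of $\eta_*(\Bir_s(X))$. Our last theorem shows that finiteness cannot be dropped.

\begin{theorem}[\S\ref{proof:nonsplit}]\label{thm:nonsplit}
There is a projective manifold $X$ of type $\OG$ for which the surjection $\Bir_s(X)\to\eta_*(\Bir_s(X))$ does not split.
\end{theorem}

\begin{table}[ht]
\caption{Admissible sublattices $N$, conjugacy classes of induced isometries $g$ with $\bL_g=N$, and orders of the transformations $f$ inducing $g$.}\label{tab}
\centering
\renewcommand{\arraystretch}{1.12}
\begin{tabular}{llrrl}
\toprule
$N=\bL_g$&$N^\perp=\bL^g$&$|W(N)|$&$|g|$&$|f|$\\
\midrule
$0$&$\bL$&1&1&1, 2\\
$\bA_1$&$2\bU\oplus[2]\oplus2[-2]$&2&2&2, 4\\
\midrule
$2\bA_1$&$\bU\oplus2[2]\oplus2[-2]$&4&2&2, 4\\
$\bA_2$&$2\bU\oplus[6]\oplus[-2]$&6&3&3\\
\midrule
$3\bA_1$&$3[2]\oplus2[-2]$&8&2&2, 4\\
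$\bA_2\oplus\bA_1$&$\bU\oplus[2]\oplus[6]\oplus[-2]$&12&6&6\\
$\bA_3$&$\bU\oplus[2]\oplus[4]\oplus[-2]$&24&4&4, 8\\
\midrule
$\bA_2\oplus2\bA_1$&$2[2]\oplus[6]\oplus[-2]$&24&6&6\\
$2\bA_2$&$\bU\oplus2[6]$&36&3&3, 6\\
$\bA_3\oplus\bA_1$&$2[2]\oplus[4]\oplus[-2]$&48&4&4, 8\\
$\bA_4$&$\bU\oplus\gram426$&120&5&5\\
$\bD_4$&$3[2]\oplus[-2]$&192&2&2, 4\\
&&&4&4\\
&&&6&6\\
\midrule
$2\bA_2\oplus\bA_1$&$[2]\oplus2[6]$&72&6&6, 12\\
$\bA_3\oplus\bA_2$&$[2]\oplus[4]\oplus[6]$&144&12&12\\
$\bA_4\oplus\bA_1$&$[2]\oplus\gram426$&240&10&10\\
$\bA_5$&$[2]\oplus\gram424$&720&6&6, 12\\
$\bD_5$&$2[2]\oplus[4]$&1920&4&4, 8\\
&&&8&8\\
&&&12&12\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Historical note}
After Mukai's work on K3 surfaces, finite symplectic groups were classified by H\"ohn and Mason \cite{HM} for automorphisms in type $\mathrm{K3}^{[2]}$, and by Marquand and Muller \cite{MM} for birational transformations in type $\mathrm{OG10}$. In these types the action on $\HH^2$ is faithful. Computational methods for the lattice-theoretic problem are developed in Muller's thesis \cite{Mul}. Kummer type is studied by Mongardi, Tari and Wandel \cite{MTW} and by Dutta, Mattei, Muller and Nuer \cite{DMMN}.

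In type $\OG$, the monodromy group and the wall divisors were found by Mongardi and Rapagnetta \cite{MR}. The reduction of Theorem~\ref{thm:lattice} to a problem on lattices is taken from \cite{GOV}. Ling \cite{Li} recently used the birational transformations which induce a single reflection to prove a strong Torelli theorem. Nonsymplectic automorphisms of prime order are treated in \cite{Gr,GM}.

We borrow three further ideas. Moving a coinvariant lattice into a definite unimodular lattice goes back to Kond\=o \cite{Ko}; see \cite{MTW} for the role of $\bE_8$ in Kummer type. The pairing of \S\ref{sub:pairing} is modelled on the commutator pairing of O'Grady's theta groups \cite{OGtheta}. Spin representations attached to the product of an abelian surface and its dual are central to Markman's work on generalized Kummer varieties \cite{MaKum}.

\subsection{Contents of the paper}
Section~\ref{sec:prelim} sets up the lattices, the spin representation and the pairing, and recalls the Torelli theorem. Section~\ref{sec:proofs} proves the statements above, in the same order.

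\section{Preliminaries}\label{sec:prelim}

\subsection{Lattices}\label{sub:lattices}
We follow the conventions of \cite{GOV} and use the gluing theory of \cite[\S1.5]{Ni}. Root lattices are negative definite, $[m]$ is generated by a vector of square $m$, and $L^\sharp=L^\vee/L$ is the discriminant group of $L$. For $G\subset\OO(L)$, the coinvariant lattice $L_G$ is the orthogonal complement of the invariant lattice $L^G$. We write $q(x)=x^2/2$, and $s_r$ for the reflection in $r$.

Let $e_i,f_i$ ($i=1,2,3$) be standard bases of the three copies of $\bU$ in $\bL$, let $\eps_1,\eps_2$ be the standard basis of $2[-2]$, and put $\delta=\eps_1+\eps_2$. The class of $\delta/2$ is the only nonzero class in $\bL^\sharp$ with integral square. Hence $\OO(\bL)$ preserves the odd unimodular lattice
\[
\bI:=\bL+\IZ\,\delta/2\cong3[1]\oplus5[-1],
\]
whose even sublattice is $\bL$, and it permutes the two classes $\eps_j+2\bL$. We have
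\begin{equation}\label{eq:cosets}
2\bL^\vee=2\bI\sqcup(\eps_1+2\bI),\qquad w^2\equiv-2\pmod 8\quad\text{for }w\in\eps_1+2\bI.
\end{equation}
The quotient $V:=\bL/2\bL^\vee$ is a nondegenerate symplectic space of dimension $6$ over $\IF_2$.

The map $\bL\to N^\vee$ is surjective if and only if $N$ is primitive in $\bL^\vee$. So a root lattice $N\subset\bL$ is admissible if and only if it is primitive in $\bL$ and $N/2N\to V$ is injective. In that case the gluing subgroup is all of $N^\sharp$, and
\begin{equation}\label{eq:disc}
(N^\perp)^\sharp\cong\bL^\sharp\oplus N(-1)^\sharp .
\end{equation}
A subset of the simple roots of an admissible lattice spans an admissible lattice.

\subsection{The spin representation}\label{sub:spin}
Let $\bS$ be the exterior algebra over $\IF_2$ on generators $\xi_1,\xi_2,\xi_3$. Define an additive map $c\colon\bL\to\End(\bS)$ by
\[
c(e_i)=\xi_i\wedge(\,\cdot\,),\qquad c(f_i)=\partial/\partial\xi_i,\qquad c(\eps_1)=c(\eps_2)=1 .
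\]
Then
\begin{equation}\label{eq:clifford}
c(h)^2=q(h),\qquad c(h)c(h')+c(h')c(h)=h\cdot h' .
\end{equation}
The Clifford algebra of a nondegenerate quadratic space of dimension $2n$ over $\IF_2$ is central simple, hence it is the matrix algebra of size $2^n$. In particular $c(3\bU)$ generates $\End(\bS)$. It also follows that any additive map from $\bL$ to the endomorphisms of an $8$-dimensional $\IF_2$-space, which satisfies \eqref{eq:clifford} and sends $\eps_1,\eps_2$ to $1$, is conjugate to $c$ by a unique isomorphism.

Applying this to $c\circ g$, we obtain a homomorphism $\rho\colon\OO(\bL)\to\GL(\bS)$, characterized by
\begin{equation}\label{eq:rho}
\rho(g)\,c(h)\,\rho(g)^{-1}=c(gh)\qquad(h\in\bL).
\end{equation}
By \eqref{eq:clifford}, we have $\rho(s_r)=c(r)$ whenever $r^2=\pm2$.

\begin{lemma}\label{lem:clifford}
Let $N$ be admissible.
\begin{enumerate}
\item The Clifford algebra $\Cl(N/2N)$ embeds in $\End(\bS)$.
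\item If $N\cong k\bA_1$, then $\bS$ is a free $\IF_2[W(N)]$-module.
\item If $N\cong\bA_2$ or $\bA_4$, then a Coxeter element of $W(N)$ fixes no nonzero vector of $\bS$.
\end{enumerate}
\end{lemma}

\begin{proof}
The subspace $N/2N$ of $\bL/2\bL$ lies in a complement $V'$ of the radical $2\bL^\vee/2\bL$. The algebra $\Cl(V')$ is simple of dimension $64$, so it maps isomorphically to $\End(\bS)$. This proves (1).

Moreover, $\Cl(V')$ is free over $\Cl(N/2N)$ and has $\bS$ as a direct summand. For $N\cong k\bA_1$, the algebra $\Cl(N/2N)$ is the local ring $\IF_2[W(N)]$, which proves (2).

In (3) the Coxeter element is the product of the generators of $\Cl(N/2N)$, so it is different from $1$. It is thus an element of order $3$ in $\mathrm M_2(\IF_2)$ or of order $5$ in $\mathrm M_4(\IF_2)$. Its minimal polynomial is therefore $t^2+t+1$ or $t^4+t^3+t^2+t+1$.
\end{proof}

\subsection{A pairing on commuting involutions}\label{sub:pairing}
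Let an elementary abelian $2$-group $K$ act on a path-connected space $Z$ with $\HH_1(Z,\IZ)=0$, and let $h\in\HH^2(Z,\IZ)$ be invariant. The group ring $\IZ[K]$ acts on singular chains. Given $x,y\in K$, choose a point $o$, $1$-chains $\alpha,\beta$ and a $2$-chain $C$ with
\begin{equation}\label{eq:chains}
\partial\alpha=(x-1)o,\qquad\partial\beta=(y-1)o,\qquad\partial C=(x-1)\beta-(y-1)\alpha .
\end{equation}
Since $(1+x)(1+y)$ annihilates $x-1$ and $y-1$, the chain $(1+x)(1+y)C$ is a cycle. Put
\[
d_h(x,y):=\langle h,(1+x)(1+y)C\rangle\in\IZ/4\IZ .
\]

\begin{lemma}\label{lem:pairing}
The number $d_h(x,y)$ does not depend on the choices. It is additive in $h$ and compatible with pullback along equivariant maps.
\end{lemma}

\begin{proof}
For suitable chains $\lambda,\mu,\nu$ and a cycle $z$, any other choice has the form
\begin{gather*}
o'=o+\partial\lambda,\qquad\alpha'=\alpha+(x-1)\lambda+\partial\mu,\qquad\beta'=\beta+(y-1)\lambda+\partial\nu,\\
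C'=C+(x-1)\nu-(y-1)\mu+z .
\end{gather*}
The value changes by $\langle h,(1+x)(1+y)z\rangle=4\langle h,z\rangle$. The other assertions follow from the definition.
\end{proof}

We apply this to the action of $K_X$ on a manifold $X$ of type $\OG$. The group $K_X$ acts fibrewise on the Kuranishi family, and in any family these groups form a local system \cite[Theorem~2.1 and its proof]{HT}. Applying Lemma~\ref{lem:pairing} to the inclusions of the fibres in the Kuranishi family over a small ball, we see that \emph{$d$ is invariant under parallel transport}.

The group $\Bir(X)$ is countable, and each of its elements is a local isomorphism outside an analytic subset of codimension at least $2$. Let $X^\circ$ be the complement of all these subsets. Then $\Bir(X)$ acts continuously on $X^\circ$, compatibly with its action on $\HH^2(X,\IZ)$. The space $X^\circ$ is path-connected and simply connected. Indeed, among the paths or discs in $X$ with a given boundary in $X^\circ$, those avoiding one of the subsets form a dense open set, and Baire's theorem applies. Computing $d$ on $X^\circ$, we get
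\begin{equation}\label{eq:birinv}
d_{f_*h}(fxf^{-1},fyf^{-1})=d_h(x,y)\qquad(f\in\Bir(X)).
\end{equation}

\subsection{Torelli theorem}
Let $\cW$ be the set of vectors in $2\bL^\vee$ of square $-2$ or $-4$. Given a Hodge structure of K3 type on $\bL$, a \emph{wall} is a hyperplane $w^\perp\subset\bL^{1,1}_\IR$ with $w\in\cW\cap\bL^{1,1}$. The walls cut the set of vectors of positive square into open convex cones, the \emph{exceptional chambers}. For a marked pair $(X,\eta)$, let $\mathcal C_X$ be the exceptional chamber containing the K\"ahler classes.

We use the following results; see \cite[Theorems~1.2 and~1.4]{MR}, \cite[Corollary~5.7]{Ma} and \cite[\S2.6]{GOV}.

\begin{theorem}\label{thm:torelli}
The monodromy group of $X$ is the group $\OO^+(\bL)$ of isometries preserving the orientation of positive $3$-spaces. The group $\eta_*(\Bir(X))$ consists of the Hodge isometries which preserve $\mathcal C_X$.
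\end{theorem}

\begin{lemma}\label{lem:chamber}
Every Hodge structure of K3 type on $\bL$ comes from a marked pair $(X,\eta)$ of type $\OG$. For any marked pair, one can make a given exceptional chamber equal to $\mathcal C_X$ by composing $\eta$ with a Hodge isometry.
\end{lemma}

\begin{proof}
The first assertion is the surjectivity of the period map \cite[Theorem~8.1]{Huy}. The reflections in the walls are integral Hodge isometries, and the walls are locally finite in the positive cone. So these reflections and $-1$ generate a group which is transitive on the chambers.
\end{proof}

\section{Proofs}\label{sec:proofs}

\subsection{Admissible sublattices}

\begin{proposition}\label{prop:root}
Let $G\subset\OO(\bL)$ be finite. If $N=\bL_G$ is negative definite and $N\cap\cW=\emptyset$, then $N$ is admissible and $G\subset W(N)$.
\end{proposition}

\begin{proof}
The lattice $N'=\bI_G$ is negative definite of rank at most $5$. It has no vector of square $-1$, as twice such a vector would lie in $N\cap\cW$. Since $\bI$ is unimodular, $G$ acts trivially on $N'^\sharp$.

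For every prime $p$, the number $-1$ is a sum of four squares in $\IZ_p$. Multiplication by a quaternion of norm $-1$ shows that $4[1]$ and $4[-1]$ are isometric over $\IZ_p$. Hence so are $\bI\oplus[1]$ and $9[-1]$. Thus $N'$ embeds in $9[-1]$ over $\IR$, and primitively over every $\IZ_p$.

It follows that $N'$ embeds primitively in a negative definite unimodular lattice $\Lambda$ of rank $9$. Indeed, $N'$ embeds in $9[-1]\otimes\IQ$ by the Hasse--Minkowski theorem. This embedding is integral and primitive at almost all primes, and at the remaining ones we move the local lattice by Witt's theorem.

Now $\Lambda$ is $9[-1]$ or $\bE_8\oplus[-1]$ \cite[Chapter~16]{CS}. In both cases the vectors of square $-1$ and $-2$ form a root system which generates $\Lambda$ and whose Weyl group is $\OO(\Lambda)$. Extend the action of $G$ from $N'$ to $\Lambda$ by the identity on the orthogonal complement. The pointwise stabilizer of this complement is generated by the reflections in a subset $\Delta$ of some system of simple roots \cite[\S1.12]{Hum}. Then $\Delta\subset N'$, and $\Delta$ spans $N'\otimes\IQ$ because $G$ fixes no nonzero vector of $N'$. Being part of a basis of $\Lambda$, the set $\Delta$ is a basis of $N'$. Its elements have square $-2$. So $N'$ is an even root lattice, $N=N'$, and $G\subset W(N)$.

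As $N$ is primitive in $\bI$, we have $N\cap2\bI=2N$. By \eqref{eq:cosets}, it remains to exclude a vector $w\in N\cap(\eps_1+2\bI)$. We may take $w$ shortest in $w+2N$. Then $w/2$ is a shortest representative of a class of order $2$ in $N^\sharp$. For the irreducible root lattices of rank at most $5$, such a representative has square $-1/2$ for $\bA_1$, $-1$ for $\bA_3,\bD_4,\bD_5$, and $-3/2$ for $\bA_5$ \cite[Chapter~4]{CS}. Hence $-w^2\le10$, with equality only if $N\cong5\bA_1$. That case is impossible, since $N^\sharp\cong(\bI^G)^\sharp$ would have at most three generators. So \eqref{eq:cosets} gives $w^2=-2$, and $w\in\cW$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:list}
A root lattice has an admissible embedding in $\bL$ if and only if it appears in Table~\ref{tab}.
\end{proposition}

\begin{proof}
Let $N$ be admissible of rank $r\le5$, and let $\ell$ be the $2$-length of $N^\sharp$. The radical of $N/2N$ has dimension $\ell$ and lies in the orthogonal complement of $N/2N$ in $V$. Therefore $r+\ell\le6$. A component contributes $2$ to $r+\ell$ if it is $\bA_1$ or $\bA_2$, contributes $4$ if it is $\bA_3$ or $\bA_4$, and contributes $6$ if it is $\bA_5$, $\bD_4$ or $\bD_5$. This leaves the $17$ lattices in the table.

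Conversely, for distinct nonempty subsets $J_1,J_2\subset\{1,2,3\}$ put
\begin{equation}\label{eq:standard}
a_i=e_i-f_i\quad(i=1,2,3),\qquad b_j=\eps_j+\sum_{i\in J_j}f_i\quad(j=1,2).
\end{equation}
These vectors have square $-2$. We have $a_i\cdot b_j=1$ for $i\in J_j$, and all other products of distinct vectors vanish. They span a primitive sublattice and are independent in $V$. We obtain the following admissible sublattices.
\[
\begin{array}{c|ccccc}
N&\bD_5&\bA_5&\bA_4\oplus\bA_1&\bA_3\oplus\bA_2&2\bA_2\oplus\bA_1\\ \hline
J_1&\{1\}&\{1,2\}&\{1,2\}&\{1,2\}&\{1\}\\
J_2&\{1,2,3\}&\{2,3\}&\{2\}&\{3\}&\{2\}
\end{array}
\]
Every other lattice in Table~\ref{tab} comes from a subdiagram of $\bD_5$ or $\bA_5$.
\end{proof}

We call these embeddings \emph{standard}. Their orthogonal complements are read off from \eqref{eq:standard}. In rank $5$, the complement consists of the vectors $\sum x_i(e_i+f_i)+\sum z_j\eps_j$ with $2z_j=\sum_{i\in J_j}x_i$, and is the lattice in Table~\ref{tab}. The same formulas give embeddings
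\[
\bA_1\subset\bU,\quad\bA_2\subset\bU\oplus[-2],\quad\bA_3\subset2\bU\oplus[-2],\quad\bA_4\subset2\bU\oplus2[-2],\quad\bD_4\subset3\bU\oplus[-2],
\]
with complements $[2]$, $[6]$, $[2]\oplus[4]$, $\gram426$ and $3[2]$. Together with the next proposition, they give the rest of the second column.

\begin{proposition}\label{prop:unique}
Isometric admissible sublattices are equivalent under $\OO(\bL)$.
\end{proposition}

\begin{proof}
\emph{Rank $5$.} Let $M=N^\perp$. By \eqref{eq:disc}, the group $M^\sharp$ has $2$-length $3$. So $M=M'(2)$ with $M'$ an integral positive definite ternary lattice of determinant $2,3,5,6$ or $9$. The gluing subgroup in $M^\sharp$ is the orthogonal complement of a copy of $\bL^\sharp$. Such a copy is given by a pair of classes in $M'/2M'$ with squares $\equiv3\pmod4$ and even product.

All positive definite ternary lattices of these determinants are decomposable \cite[Chapter~15]{CS}. Writing $\langle\ \rangle$ for diagonal forms, they are as follows.
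\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l|l}
\det&\text{from the standard embedding}&\text{others}\\ \hline
2&\langle1,1,2\rangle&\\
3&\langle1\rangle\oplus\gram212&\langle1,1,3\rangle\\
5&\langle1\rangle\oplus\gram213&\langle1,1,5\rangle\\
6&\langle1,2,3\rangle&\langle2\rangle\oplus\gram212,\ \langle1,1,6\rangle\\
9&\langle1,3,3\rangle&\langle3\rangle\oplus\gram212,\ \langle1,1,9\rangle,\ \langle1\rangle\oplus\gram215
\end{array}
\]
In the last column, the first lattice of each row has at most one class of square $3$ modulo $4$, and the remaining three violate the $3$-part of \eqref{eq:disc}. In the middle column the pair of classes is unique, except for determinant $3$, where $\OO(M')$ permutes the three possible pairs transitively. So $M$ and the gluing subgroup are unique up to isometry.

Finally, $\OO(N)\to\OO(N^\sharp)$ is surjective for our five lattices: the target is generated by the signs on the components and by the exchange of two copies of $\bA_2$. So the gluing isometry is unique up to $\OO(N)$.

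\emph{Rank at most $4$.} Let $N\subset\bL$ be standard, let $M=N^\perp$, and let $\iota\colon N\to\bL$ be another admissible embedding. A subscript $p$ denotes tensor product with $\IZ_p$. We use Witt's theorem over local rings \cite[\S4]{Kn}: an isometry between free submodules of finite rank of a quadratic module $E$ extends to $E$, provided that $E$ surjects onto the duals of both submodules. Thus $\iota$ extends to some $g_p\in\OO(\bL_p)$ for every $p$, and also to some $g\in\OO(\bL\otimes\IQ)$.

Put $L'=g^{-1}\bL$. The isometry $u_p=g^{-1}g_p$ fixes $N$, so it belongs to $\OO(M\otimes\IQ_p)$, and $u_p\bL_p=L'_p$. For almost all $p$ we have $\bL_p=L'_p$, and we replace $u_p$ by $1$. It suffices to find $u\in\OO(M\otimes\IQ)$ with $u\bL=L'$, for then $gu\in\OO(\bL)$ extends $\iota$.

The stabilizer $H_p$ of $\bL_p$ in $\OO(M\otimes\IQ_p)$ contains $s_m$ for all $m\in M_p$ with $q(m)$ a unit. For odd $p$, the lattice $M_p$ has a unimodular summand of rank $2$ by \eqref{eq:disc}, so $q$ takes all unit values. For $p=2$, note that $M$ contains the complement of the standard $\bD_5$ or $\bA_5$. So $q$ takes the values $1,3,5$ or $1,3,7$. In all cases $H_p$ contains a reflection, and rotations with every unit spinor norm.

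We may therefore assume that all $u_p$ are rotations. Every positive rational number is the spinor norm of a rotation of $M\otimes\IQ$ \cite[101:8]{OM}. Hence, after a further adjustment of $u_p$ by $H_p$, there is a rational rotation $u_0$ such that all $u_0^{-1}u_p$ have trivial spinor norm. Since $M$ is indefinite of rank at least $4$, strong approximation \cite[104:4]{OM} provides $u$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lattice}}\label{proof:lattice}
We record two statements, which will also be used for Theorem~\ref{thm:main}.

\smallskip
(a) \emph{If $G\subset\eta_*(\Bir_s(X))$ is finite, then $N=\bL_G$ is admissible and $G\subset W(N)\subset\eta_*(\Bir_s(X))$.}

By averaging, $G$ fixes a class $\alpha\in\mathcal C_X$. It also fixes the symplectic form. So $N$ is negative definite, of type $(1,1)$, and orthogonal to $\alpha$. In particular $N\cap\cW=\emptyset$, and Proposition~\ref{prop:root} applies. The group $W(N)$ fixes $\alpha$ and the symplectic form. It therefore preserves $\mathcal C_X$, and Theorem~\ref{thm:torelli} gives the last inclusion.

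\smallskip
(b) \emph{If $N\subset\eta(\NS(X))$ is admissible, then $W(N)\subset\eta'_*(\Bir_s(X))$ for some marking $\eta'$.}

We have $N\cap2\bL^\vee=2N$, so $N\cap\cW=\emptyset$. As $N$ is primitive, no wall contains the orthogonal complement of $N$ in $\bL^{1,1}_\IR$. Thus some exceptional chamber contains a class orthogonal to $N$. This chamber is preserved by $W(N)$, and we conclude by Lemma~\ref{lem:chamber} and Theorem~\ref{thm:torelli}.

\smallskip
For every admissible $N$ there is a projective $X$ as in (b). To see this, take $h\in N^\perp$ with $h^2>0$ and a period orthogonal to $N$ and $h$, and use the projectivity criterion \cite{Huy}. This proves the first assertion of the theorem. The second follows from Propositions~\ref{prop:list} and~\ref{prop:unique}.

It remains to list the classes of elements of $W(N)$ without nonzero fixed vectors in $N$. In $W(\bA_n)$ these are the $(n+1)$-cycles. In $W(\bD_n)$ they are the signed permutations all of whose cycles are negative, with one class for each partition of $n$ into an even number of parts. For $\bD_4$, the partitions $(1,1,1,1)$, $(2,2)$, $(3,1)$ give the orders $2,4,6$. For $\bD_5$, the partitions $(2,1,1,1)$, $(4,1)$, $(3,2)$ give the orders $4,8,12$. We obtain $15+3+3=21$ classes, distinguished by $N$ and the order. \qed

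\subsection{O'Grady's example}
We compute the pairing $d$ for two classes on a single manifold. Monodromy will do the rest.

\begin{lemma}\label{lem:model}
There are a marked pair $(X,\eta)$ of type $\OG$, a class $\theta$ with $\theta^2=2$, a symplectic $\IF_2$-space $(H,\omega)$ of dimension $4$ and an isomorphism $K_X\cong H\oplus H$ such that
\begin{align*}
d_{\eps_1}\big((x,y),(x',y')\big)&=2\big(\omega(x,y')+\omega(y,x')\big),\\
d_{\theta}\big((x,y),(x',y')\big)&=2\big(\omega(x,x')+\omega(y,y')\big).
\end{align*}
\end{lemma}

\begin{proof}
Let $(A,\Theta)$ be a principally polarized abelian surface of Picard rank $1$. Let $\mathcal P$ be the Poincar\'e bundle on $T=A\times A^\vee$. Let $Y$ be the Albanese fibre over the origin of the moduli space of semistable sheaves with Mukai vector $v=(2,0,-2)$, and let $\pi\colon X\to Y$ be O'Grady's resolution. As $Y$ is normal and $X$ is simply connected, $Y$ is simply connected. By \cite{MW}, we have $K_X=T[2]$, acting on $Y$ by translations and tensor products, and $\pi$ is equivariant.

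By \cite[Theorem~1.7 and \S3.2]{PR}, the Mukai--Donaldson--Le Potier map
\[
\nu\colon v^\perp=\HH^2(A,\IZ)\oplus\IZ(1,0,1)\longrightarrow\HH^2(Y,\IZ)
\]
is an isomorphism, and $\pi^*\nu$ is an isometric embedding. On algebraic classes, $\nu$ is the first Chern class of the determinant line bundle, up to signs which do not matter here. The complement of $\HH^2(A,\IZ)\cong3\bU$ in $\HH^2(X,\IZ)$ is even, negative definite, of rank $2$ and determinant $4$, so it is $2[-2]$. We may thus choose $\eta$ so that $\eps_1=\pi^*\nu(1,0,1)$. Put $\theta=\pi^*\nu(0,\Theta,0)$. By Lemma~\ref{lem:pairing}, we can compute $d$ on $Y$.

Let $\mathcal E$ be the family of sheaves $\mathcal E_{(a,b)}=\mathcal I_a\otimes\mathcal P_b$ on $A$, parametrized by $T$. The morphism
\[
j\colon T\to Y,\qquad t\mapsto\mathcal E_t\oplus\mathcal E_{-t},
\]
is equivariant for the action of $T[2]$ on $T$ by translations. In K-theory, $\mathcal E$ is the difference of the Poincar\'e bundle and its restriction to $\Delta_A\times A^\vee$. So the determinant line bundle of $\mathcal E$ attached to a class with Chern character $(r,k\Theta,r)$ has first Chern class
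\[
-k\Theta^\vee-\big(k\Theta+r\,c_1(\mathcal P)\big).
\]
Here $\Theta^\vee$ is the dual polarization, and the first term comes from the Fourier--Mukai transform. Since $-1$ acts trivially on $\HH^2(T,\IZ)$, the universal property of determinant line bundles \cite[Theorem~8.1.5]{HL} gives
\[
j^*\nu(1,0,1)=\pm2c_1(\mathcal P),\qquad j^*\nu(0,\Theta,0)=\pm2(\Theta+\Theta^\vee).
\]

Represent two points of $T[2]$ by $\lambda/2$ and $\mu/2$, with $\lambda,\mu\in\HH_1(T,\IZ)$. In \eqref{eq:chains} we can take for $C$ the image under $j$ of the parallelogram spanned by $\lambda/2$ and $\mu/2$. The four translates of this parallelogram form a cycle of class $\lambda\wedge\mu$. So if $j^*h=2E$, then $d_h(\lambda/2,\mu/2)=2E(\lambda,\mu)$. Now identify $A^\vee$ with $A$ by $\Theta$, and let $\omega$ be the reduction of $\Theta$ on $H=\HH_1(A,\IF_2)$. The reductions of $c_1(\mathcal P)$ and $\Theta+\Theta^\vee$ are the two forms in the statement.
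\end{proof}

\begin{proposition}\label{prop:kappa}
Let $(X,\eta)$ be a marked pair of type $\OG$. For every $h\in\bL$ we have $d_h=2\kappa_h$, where $\kappa_h$ is an alternating bilinear form on $K_X$ with values in $\IF_2$. The form $\kappa:=\kappa_{\eps_1}$ is nondegenerate and equals $\kappa_{\eps_2}$. The endomorphisms $c_X(h)$ of $K_X$ defined by
\[
\kappa_h(x,y)=\kappa(x,c_X(h)y)
\]
satisfy $c_X(h)^2=q(h)$.
\end{proposition}

\begin{proof}
The statement is invariant under parallel transport. It does not depend on the marking, because $\OO(\bL)$ permutes the classes $\eps_j+2\bL$. So we may take the pair of Lemma~\ref{lem:model}.

By Theorem~\ref{thm:torelli}, each $g\in\OO^+(\bL)$ is a monodromy operator. Parallel transport along a loop inducing it gives $\varphi\in\GL(K_X)$ with
\begin{equation}\label{eq:moninv}
d_{gh}(\varphi x,\varphi y)=d_h(x,y).
\end{equation}
Vectors of square $2$ have divisibility $1$ by \eqref{eq:cosets}. By Eichler's criterion \cite[Proposition~3.3]{GHS}, each of them has the form $g\theta$, where $g\in\OO^+(\bL)$ acts trivially on $\bL^\sharp$. These vectors generate $\bL$. Hence $d_h=2\kappa_h$ for all $h$, with $\kappa_h$ alternating bilinear and depending only on $h$ modulo $2\bL$.

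By Lemma~\ref{lem:model}, $\kappa$ is nondegenerate and $c_X(\theta)$ exchanges the two copies of $H$. If $g$ acts trivially on $\bL^\sharp$, then $g\eps_1\in\eps_1+2\bL$. By \eqref{eq:moninv}, $\varphi$ then preserves $\kappa$ and conjugates $c_X(\theta)$ to $c_X(g\theta)$. Thus $c_X(h)^2=1$ whenever $h^2=2$.

Let $h\notin2\bL^\vee$ with $q(h)$ odd. Then $h$ is congruent modulo $2\bL$ to a vector of square $2$: we may assume that the coefficient of $e_1$ is $1$, and add an even multiple of $f_1$. So $c_X(h)^2=1$. Since $c_X(\eps_1)=1$ and adding $\eps_1$ changes the parity of $q$, we get
\[
c_X(h)^2=q(h)\qquad\text{for all }h\notin2\bL^\vee.
\]
In particular $c_X$ satisfies \eqref{eq:clifford} on $3\bU$, so $c_X(3\bU)$ generates $\End(K_X)$.

Put $z=c_X(\delta)$. For $h\in3\bU\setminus2\bL$, comparing the relations for $h$ and $h+\delta$ gives $c_X(h)z+zc_X(h)=z^2$. Summing over $h=e_1,\ f_1,\ e_1+f_1$, we find $z^2=0$. Then $z$ commutes with $c_X(3\bU)$, so it is a scalar, and $z=0$. Thus $c_X(\eps_2)=1$, and the relation holds for all $h$.
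\end{proof}

\subsection{Proof of Theorem \ref{thm:spin}}\label{proof:spin}
By Proposition~\ref{prop:kappa} and \S\ref{sub:spin}, there is a unique isomorphism $K_X\cong\bS$ carrying $c_X$ to $c$. Let $f\in\Bir(X)$, let $g=\eta_*(f)$, and let $\varphi$ be conjugation by $f$ on $K_X$. By \eqref{eq:birinv}, we have $\kappa_{gh}(\varphi x,\varphi y)=\kappa_h(x,y)$. Taking $h=\eps_1$ shows that $\varphi$ preserves $\kappa$. Hence $\varphi\,c(h)\,\varphi^{-1}=c(gh)$ for all $h$, and $\varphi=\rho(g)$ by \eqref{eq:rho}. \qed

\subsection{Proof of Theorem \ref{thm:main}}\label{proof:main}
The action on $K_X$ turns out to determine the extension.

\begin{proposition}\label{prop:split}
If $N$ is admissible, then $\HH^2(W(N),\bS)=0$.
\end{proposition}

\begin{proof}
Restriction to a subgroup of odd index is injective on cohomology with coefficients in $\bS$. The subdiagrams $\bA_1\subset\bA_2$, $\bA_3\subset\bA_4$ and $\bA_3\oplus\bA_1\subset\bA_5$ give Weyl subgroups of index $3$, $5$ and $15$. So we may assume that $N$ is $k\bA_1$, $\bA_3$, $\bA_3\oplus\bA_1$, $\bD_4$ or $\bD_5$.

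In these cases the simple roots can be ordered as $r_1,\dots,r_n$ so that, for each $i$, \emph{the earlier roots orthogonal to $r_i$ are mutually orthogonal}. For $\bD_5$, take the order $a_1,a_2,a_3,b_1,b_2$ of \eqref{eq:standard}. In the other cases, put last the node of valency greater than $1$, if there is one.

Consider an extension of $W(N)$ by $\bS$. We construct inductively involutions $t_i$ lifting $s_{r_i}$ such that $t_i$ and $t_j$ commute whenever $r_i\cdot r_j=0$. Suppose that $t_1,\dots,t_{i-1}$ have been chosen. Let $B$ be generated by the $s_{r_j}$ with $j<i$ and $r_j\cdot r_i=0$, and let $B'=\langle B,s_{r_i}\rangle$. The corresponding $t_j$ define a splitting over $B$. By Lemma~\ref{lem:clifford}(2),
\[
\HH^2(B',\bS)=0,\qquad\HH^1(B,\bS)=0 .
\]
So there is a splitting over $B'$, and after conjugation by an element of $\bS$ it extends the given one over $B$. Let $t_i$ be its value on $s_{r_i}$.

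If $r_i$ and $r_j$ are adjacent, then $(t_it_j)^3$ lies in $\bS$ and is fixed by $s_{r_i}s_{r_j}$. It is trivial by Lemma~\ref{lem:clifford}(3). Thus the $t_i$ satisfy all Coxeter relations, and the extension splits.
\end{proof}

Suppose that $N$ is admissible and $W(N)\subset\eta_*(\Bir_s(X))$. By Theorem~\ref{thm:spin} and Proposition~\ref{prop:split}, the preimage of $W(N)$ in $\Bir_s(X)$ is isomorphic to $G_N$. So assertions (1) and (2) of the theorem follow from (a) and (b) in \S\ref{proof:lattice}. We saw there that each $N$ occurs on a projective manifold. Finally, by Propositions~\ref{prop:list} and~\ref{prop:unique}, every admissible $N$ lies in an admissible $N'$ of rank $5$, and then $G_N\subset G_{N'}$. \qed

\subsection{Proof of Corollary \ref{cor:orders}}\label{proof:orders}
(1) Let $g$ have order $m$. We call $\bL_g$ the \emph{type} of $g$. By Theorem~\ref{thm:main} and its proof, the transformations inducing $g$ are the elements $(x,g)$ of $\bS\rtimes\langle g\rangle$. The $m$th power of $(x,g)$ is $\Nm_g(x)$, where
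\[
\Nm_g=1+\rho(g)+\dots+\rho(g)^{m-1}.
\]
So the order $m$ always occurs, and $2m$ occurs if and only if $\Nm_g\ne0$. If $\Nm$ vanishes for some power of $g$, then $\Nm_g=0$.

By Lemma~\ref{lem:clifford}(3), $\Nm_g=0$ if some power of $g$ has type $\bA_2$ or $\bA_4$. This covers all rows in which $m$ is not a power of $2$, except those of types $2\bA_2$, $2\bA_2\oplus\bA_1$ and $\bA_5$.

For type $2\bA_2$, write $\rho(g)=w_1w_2$, where the $w_i$ come from the two components. They commute and satisfy $w_i^2=w_i+1$. So $\Nm_g=w_1+w_2$, which is nonzero by Lemma~\ref{lem:clifford}(1). For types $2\bA_2\oplus\bA_1$ and $\bA_5$, the element $g^2$ has type $2\bA_2$, and $g^3$ has type $\bA_1$ or $3\bA_1$. By Lemma~\ref{lem:clifford}(2), the fixed space of $g^2$ is a nonzero direct summand of a free $\langle g^3\rangle$-module. Hence $\Nm_g\neq0$.

If $g$ has type $k\bA_1$ with $k\ge0$, then $\bS$ is free over $\langle g\rangle$, so $\Nm_g\ne0$. If $m=4$ and $g$ has type $\bA_3$, $\bA_3\oplus\bA_1$ or $\bD_5$, then $g^2$ has type $2\bA_1$. So $\bS$ is free over $\langle g^2\rangle$, hence over $\langle g\rangle$, and again $\Nm_g\ne0$.

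Next, write the roots of $\bD_4$ as $\pm x_i\pm x_j$. Put
\[
a=c(x_1-x_2),\quad b=c(x_2-x_4),\quad w=c(x_1-x_2+x_3-x_4),\quad z=c(2x_2)=c(2x_4).
\]
The elements $w$ and $z$ are central in $\Cl(\bD_4/2\bD_4)$, with $w^2=z^2=0$ and $wz\ne0$. The class of order $2$ is the product of the reflections in $x_1\pm x_2$ and $x_3\pm x_4$. For it,
\[
\rho(g)=(1+az)(1+(a+w)z)=1+wz,
\]
so $\Nm_g\ne0$. The class of order $4$ is represented by the product of the reflections in $x_1-x_2$, $x_3-x_4$, $x_2-x_4$, $x_2+x_4$. For it, $\rho(g)=(1+aw)(1+bz)$. So $1+\rho(g)$ lies in the ideal $(w,z)$, and $\Nm_g=(1+\rho(g))^3=0$. Finally, the square of an element of order $8$ belongs to this last class, so $\Nm_g=0$ for $m=8$.

\smallskip
(2) Let $G\subset\Bir(X)$ be finite, let $N$ be the coinvariant lattice of its symplectic subgroup $G_s$, and let $M=N^\perp$. The quotient $G/G_s$ is cyclic, say of order $n$. Theorem~\ref{thm:main} gives $|G|\le256\,n\,|W(N)|$.

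A generator of $G/G_s$ acts on $M$ with a primitive $n$th root of unity as an eigenvalue, and it fixes a class in $\mathcal C_X$. So Euler's function satisfies $\phi(n)\le\rank(M)-1$. If $\rank(N)\le3$, then $n\,|W(N)|\le18\cdot24$. If $\rank(N)\ge4$ and $N\not\cong\bD_5$, then $n\,|W(N)|\le6\cdot720$. If $N\cong\bD_5$, then $\OO(M)=\OO(2[2]\oplus[4])$ has exponent $4$, so $n\le4$. In all cases
\[
|G|\le256\cdot4\cdot1920=1\,966\,080.
\]

For sharpness, take $N\cong\bD_5$. Let $\tau\in\OO(M)$ rotate $2[2]$ by a right angle and fix a generator $\alpha$ of $[4]$. In the proof of Proposition~\ref{prop:unique} we saw that the gluing subgroup in $M^\sharp$ is unique and that $\OO(N)\to\OO(N^\sharp)$ is surjective. So $\tau$ extends to $\bL$. Take as period an eigenvector of $\tau$ in $2[2]\otimes\mathbb C$. The integral $(1,1)$-classes orthogonal to $\alpha$ form the lattice $N$, so $\alpha$ lies on no wall. The finite group $\langle W(N),\tau\rangle$ consists of Hodge isometries fixing $\alpha$, and has order at least $4\cdot1920$. By Lemma~\ref{lem:chamber} and Theorem~\ref{thm:torelli} it is induced on a manifold $X$, which is projective because $\alpha^2>0$. Its preimage in $\Bir(X)$ attains the bound. \qed

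\subsection{Proof of Theorem \ref{thm:nonsplit}}\label{proof:nonsplit}
\emph{The manifold.} Let $N\cong\bA_4$ be spanned by $a_1$, $a_2$, $b_1=\eps_1+f_1+f_2$ and $b_2=\eps_2+f_2$. The following vectors lie in $N^\perp$:
\[
h=2e_1+2f_1+\eps_1,\qquad u=e_3+f_3,\qquad v=3e_3-3f_3+2e_2+2f_2+\delta,\qquad u'=8u+3v .
\]
The lattice $P=\langle u,v\rangle\cong[2]\oplus[-14]$ is primitive. We have $u'^2=2$ and $u'\equiv u+\delta\pmod{2\bL}$, so $c(u')=c(u)$. The isometry $\gamma=s_{u'}s_u$ commutes with $W(N)$ and satisfies
\[
\rho(\gamma)=1,\qquad\gamma h=h+6u'.
\]
Since $\det N$ and $\det P$ are coprime, $N\oplus P$ is primitive. Its orthogonal complement is positive definite of rank $2$. It defines a projective manifold $X$ with $\NS(X)=N\oplus P$.

No wall meets the positive cone of $P\otimes\IR$. Indeed, let $w=w_N+w_P\in\cW$ define such a wall. Then $w_P^2\le0$, so $w_N^2\ge-4$. Also $w_N\in N\cap2N^\vee=2N$, so $w_N=0$. But $x^2-7y^2$ takes neither of the values $-1,-2$, as one sees modulo $7$. So $W(N)\times\langle\gamma\rangle$ preserves an exceptional chamber. By Lemma~\ref{lem:chamber} and Theorem~\ref{thm:torelli}, it lies in $\eta_*(\Bir_s(X))$ for a suitable marking.

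Suppose that there is a splitting, and let $f$ be the lift of $\gamma^{-1}$. Then $f^*h-h=6u'$. The transformation $f$ commutes with the lifts of $W(N)$, and with $K_X$ by Theorem~\ref{thm:spin}.

\smallskip
\emph{An invariant quadratic form.} We work with chains on $X^\circ$. Choose a point $o$ and, for $x\in K_X$, chains with
\[
\partial\beta=(f-1)o,\quad\partial\alpha_x=(x-1)o,\quad\partial B_x=(1+x)\alpha_x,\quad\partial D_x=(f-1)\alpha_x-(x-1)\beta .
\]
Then $Z_x=(f-1)B_x-(1+x)D_x$ is a cycle. Put $Q(x)=\langle h,Z_x\rangle\in\IF_2$.

As in Lemma~\ref{lem:pairing}, other choices replace $B_x$ by $B_x+(1+x)\mu+z_1$ and $D_x$ by $D_x+(f-1)\mu-(x-1)\nu+z_2$, with cycles $z_1,z_2$. This changes $\langle h,Z_x\rangle$ by $6\langle u',z_1\rangle-2\langle h,z_2\rangle$. So $Q$ is well defined. It is $W(N)$-invariant, because the lifts of $W(N)$ fix $h$ and commute with $f$.

For $x,y\in K_X$, choose $C$ with $\partial C=(x-1)\alpha_y-(y-1)\alpha_x$. We may take
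\[
\alpha_{xy}=\alpha_x+x\alpha_y,\qquad B_{xy}=B_x+B_y-xC,\qquad D_{xy}=D_x+xD_y .
\]
Then $Z_{xy}-Z_x-Z_y=-xF$ for the cycle $F=(f-1)C+(y-1)D_x-(x-1)D_y$. Applying $(1+x)(1+y)$ to $F$ gives
\[
4\langle h,F\rangle=6\langle u',(1+x)(1+y)C\rangle .
\]
So $\langle h,F\rangle\equiv\kappa_{u'}(x,y)=\kappa_u(x,y)\pmod2$. In the additive notation of $K_X\cong\bS$, this says
\[
Q(x+y)=Q(x)+Q(y)+\kappa(x,c(u)y).
\]

\smallskip
\emph{The contradiction.} For $i=1,2$, the element $w_i=c(a_i)c(b_1)$ of $\rho(W(N))$ satisfies $w_i^2=w_i+1$. Taking $y=w_ix$ and using the invariance of $Q$, we get $Q(x)=\kappa(x,c(u)w_ix)$. Adding the two equations,
\begin{equation}\label{eq:contra}
\kappa\big(x,\,c(u)\,c(a_1+a_2)\,c(b_1)\,x\big)=0\qquad\text{for all }x\in\bS .
\end{equation}
Now $\kappa(x,y)$ is the coefficient of $\xi_1\xi_2\xi_3$ in $x\wedge y$. Indeed, both forms are nondegenerate and make every element of $c(\bL)$ self-adjoint, and $c(\bL)$ generates $\End(\bS)$. For $x=\xi_1$ we compute
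\[
c(u)\,c(a_1+a_2)\,c(b_1)\,\xi_1=(1+\xi_1)(1+\xi_2)\xi_3 .
\]
So the left side of \eqref{eq:contra} equals $1$, a contradiction. \qed

\end{document}
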